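\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\title{Graphs with few generalized cospectral mates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
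Let $G$ be a graph on $n\ge2$ vertices whose walk matrix $W$ is nonsingular, and put $\theta=2^{-\lfloor n/2\rfloor}|\det W|$. We bound the number of generalized cospectral mates of $G$ with no assumption on the Smith normal form of $W$. If no fourth power of a prime divides $\theta$, the bound is the number of squares greater than $1$ that divide $\theta$. In particular, $G$ is determined by its generalized spectrum whenever $\theta$ is square-free, odd or not, and $G$ has at most one mate whenever $\theta=p^2b$ with $p$ prime and $b$ square-free. A graph on $16$ vertices shows that fourth powers cannot be allowed. The main step is that $\ell^2\mid\theta$, where $\ell$ is the level of the rational orthogonal matrix relating $G$ to a mate. The same argument proves a conjecture of Wang, Luo and Wang and extends it to the prime $2$. We also prove the conjecture of Wang, Wang and Yu on primitive matrices.
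\end{abstract}

\section{Introduction}
Throughout, graphs are simple and undirected. The \emph{generalized spectrum} of a graph $G$ consists of the adjacency spectra of $G$ and of its complement $\bar G$. A \emph{generalized cospectral mate} of $G$, or briefly a \emph{mate}, is a graph that has the generalized spectrum of $G$ but is not isomorphic to it. A graph without mates is \emph{determined by its generalized spectrum} (DGS). We write $N(G)$ for the number of isomorphism classes of graphs with the generalized spectrum of $G$, so that $G$ has $N(G)-1$ mates.

We are interested in upper bounds for $N(G)$. Let $G$ have $n\ge2$ vertices and adjacency matrix $A=A(G)$, and let $e$ be the all-one vector. The graph is \emph{controllable} if its \emph{walk matrix} $W=W(G)=[e,Ae,\ldots,A^{n-1}e]$ is nonsingular. In that case we denote the invariant factors of $W$ by $d_1\mid\cdots\mid d_n$ and put
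\[
\theta=\theta(G)=2^{-\lfloor n/2\rfloor}|\det W|=\prod_p p^{m_p}.
\]
This number is an integer, and it governs the following criterion of Wang.

\begin{theorem}\cite{wang2017}\label{wang}
If $\theta$ is odd and square-free, then $G$ is DGS.
\end{theorem}

Wang, Wang and Yu admitted one square factor. Here $\rank_p$ is the rank over $\F_p$.

\begin{theorem}\cite{wwy}\label{wwy}
Let $\theta=p^2b$, where $p$ is an odd prime and $b$ is odd, square-free and prime to $p$. If $\rank_pW=n-1$, then $G$ has at most one mate.
\end{theorem}

Raza, Ahmad, Shabbir and Abbas \cite{raza} then allowed $d_n$ to be arbitrary, and their bound was lowered by Wang, Luo and Wang \cite{wlw}. To our knowledge, the best result so far is the following.

\begin{theorem}\cite{raza,wlw}\label{wlw}
If $G$ is controllable, $d_{\lceil n/2\rceil}=1$ and $d_{n-1}=2$, then
\[
N(G)\le(m_2+1)\prod_{p\text{ odd}}\bigl(\lfloor m_p/2\rfloor+1\bigr).
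\]
\end{theorem}

Xiang \cite{xiang} has recently proved that almost all graphs are DGS. As a statement about an individual graph, however, Theorem \ref{wlw} has two drawbacks. It prescribes all invariant factors but the last, a condition met by about $39\%$ of the random graphs tested in \cite{raza}. It is also weaker at the prime $2$ than at the odd primes. One would like to know whether the factor $\lfloor m_p/2\rfloor+1$ is valid for every prime and every controllable graph, that is, whether
\begin{equation}\label{hope}
N(G)\le s(\theta),
\end{equation}
where $s(\theta)=\prod_p(\lfloor m_p/2\rfloor+1)$ is the number of squares dividing $\theta$. We shall see that \eqref{hope} can fail, but only in the presence of primes of the following kind.

\begin{definition}
Let $\delta=2\theta/d_n$, which is an integer by Lemma \ref{M}. A prime $p$ is \emph{exceptional} for $G$ if $p^4\mid\theta$ and $p\mid\delta$.
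\end{definition}

An odd prime $p$ divides $\delta$ exactly when $\rank_pW\le n-2$. Our main result applies to all controllable graphs.

\begin{theorem}\label{main}
Every controllable graph $G$ satisfies
\[
N(G)\le\prod_{p\text{ not exceptional}}\bigl(\lfloor m_p/2\rfloor+1\bigr)\prod_{p\text{ exceptional}}(2p)^{m_p}.
\]
Moreover, $N(G)\le C_\varepsilon\theta^{1+\varepsilon}$ for every $\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

The graphs in Theorem \ref{wlw} have $\delta=1$. For them, Theorem \ref{main} replaces $m_2+1$ by $\lfloor m_2/2\rfloor+1$. It also removes all parity and rank conditions from Theorems \ref{wang} and \ref{wwy}.

\begin{corollary}\label{cor}
If no fourth power of a prime divides $\theta$, then $N(G)\le s(\theta)$. In particular:

\noindent\textup{(i)} if $\theta$ is square-free, then $G$ is DGS;

\noindent\textup{(ii)} if $\theta=p^2b$, where $p$ is any prime and $b$ is any square-free integer, then $G$ has at most one mate.
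\end{corollary}

The proof rests on a bound for denominators. An orthogonal matrix $Q$ is \emph{regular} if $Qe=e$. Let $\mathcal Q(G)$ be the set of regular rational orthogonal matrices $Q$ for which $Q^\T AQ$ is an adjacency matrix. The \emph{level} $\ell(Q)$ is the least common denominator of the entries of $Q$.

\begin{theorem}\label{level}
If $G$ is controllable and $Q\in\mathcal Q(G)$, then $\ell(Q)^2$ divides both $\theta$ and $d_{n-1}d_n$.
\end{theorem}

At odd primes this is the conjecture that closes \cite{wlw}, where the case $\rank_pW=n-1$ is proved. At the prime $2$, Theorem \ref{wlw} relies on the bound $\ell(Q)\mid d_n/2$ from \cite{qiu}.

Equality in \eqref{hope} occurs for graphs with $\theta=3^4\cdot19$ \cite{wlw}, with $\theta=3^2\cdot5^2\cdot43$ \cite{raza}, and with $\theta=4$ (Example \ref{ex8}). The next theorem shows that the range of exponents in Corollary \ref{cor} is best possible, and that no fixed polynomial in $m_p$ can serve as the factor at exceptional primes. Let $\tau$ count positive divisors.

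\begin{theorem}\label{sharp}
\textup{(i)} There is a graph $G$ on $16$ vertices with $\theta=2^4b$, where $b$ is odd and square-free, and $N(G)\ge4>s(\theta)$.

\noindent\textup{(ii)} For every $c>0$ there is a controllable graph $G$ with $N(G)>\tau(\det W)^c$.
\end{theorem}

We do not know the best factor at exceptional primes, and we do not expect $(2p)^{m_p}$ to be sharp.

Theorems \ref{level} and \ref{main} are proved in Section 2. As in Xiang's work \cite[Section 5]{xiang}, we regard mates as ideals of a finite ring, namely the discriminant module of the lattice spanned by the columns of $W$. We use the fact that these ideals have square zero, and at the prime $2$ we pass to a smaller ring, from which the factor $2^{\lfloor n/2\rfloor}$ has been removed. Section 3 contains the proof of Theorem \ref{sharp}. In Section 4 we prove the conjecture posed in \cite{wwy}, which often decides whether the mate allowed by Theorem \ref{wwy} exists.

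\section{Levels and the number of generalized cospectral mates}
\subsection{Preliminaries}
In this section $G$ is controllable, $J=ee^\T$, and $\Z_p\subset\Q_p$ are the $p$-adic integers and numbers.

\begin{lemma}\cite{johnson,wangxu}\label{JN}
A graph $H$ has the generalized spectrum of $G$ if and only if $A(H)=Q^\T AQ$ for some $Q\in\mathcal Q(G)$. The matrix $Q$ is determined by $A(H)$.
\end{lemma}

Hence $Q,Q'\in\mathcal Q(G)$ give isomorphic graphs if and only if $Q^\T Q'$ is a permutation matrix. An integral regular orthogonal matrix is a permutation matrix, so this happens if and only if $Q\Z_p^n=Q'\Z_p^n$ for all $p$. Therefore
\begin{equation}\label{local}
N(G)\le\prod_p\nu_p,\qquad\text{where }\nu_p=\bigl|\{Q\Z_p^n: Q\in\mathcal Q(G)\}\bigr|.
\end{equation}
We fix a prime $p$ and write $m=m_p$.

Let $V$ be an $r$-dimensional $\Q_p$-space with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. A \emph{lattice} $X$ is the $\Z_p$-span of a basis of $V$, and its \emph{dual} is $X^*=\{v:\langle v,X\rangle\subseteq\Z_p\}$. For lattices $X\subseteq Y$ the form induces a perfect pairing $Y/X\times X^*/Y^*\to\Q_p/\Z_p$, so these two finite groups are isomorphic. Let $T$ be a self-adjoint operator on $V$, let $w$ be a vector such that $w,Tw,\ldots,T^{r-1}w$ is a basis, and put $O=\Z_p[T]$.

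\begin{definition}
A lattice $L$ is \emph{admissible} if $L^*=L$, $w\in L$, $TL\subseteq L$, and both $\langle v,v\rangle$ and $\langle v,Tv\rangle$ lie in $2\Z_p$ for all $v\in L$.
\end{definition}

Applying the last condition to the vectors $T^iv$, we obtain
\begin{equation}\label{even}
\langle v,fv\rangle\in2\Z_p\qquad(v\in L,\ f\in O).
\end{equation}

\begin{lemma}\label{model}
One can choose $V$, $\langle\cdot,\cdot\rangle$, $T$, $w$ and admissible lattices $L_Q$, for $Q\in\mathcal Q(G)$, so that:

\noindent\textup{(i)} $L_Q$ determines $Q\Z_p^n$;

\noindent\textup{(ii)} the exponent of the group $(L_Q+L_I)/L_I$ is the $p$-part of $\ell(Q)$;

\noindent\textup{(iii)} $L_I/Ow\cong\Z_p^n/W\Z_p^n$ as groups;

\noindent\textup{(iv)} $r=2\lfloor n/2\rfloor$ if $p=2$.
\end{lemma}
\begin{proof}
The lattice $Q\Z_p^n$ is self-dual for the standard form, contains $e$, and is stable under $A$ and $J$. For $v=Qy$ with $y\in\Z_p^n$ we have, modulo $2\Z_p$,
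\begin{equation}\label{parity}
v^\T v=y^\T y\equiv e^\T y=e^\T v,\qquad v^\T Av=y^\T(Q^\T AQ)y\equiv0.
\end{equation}

If $p$ is odd, take $V=\Q_p^n$ with the standard form, $T=A$, $w=e$ and $L_Q=Q\Z_p^n$.

Let $p=2$ and let $n$ be even. The matrix $I-J$ has odd determinant $1-n$ and commutes with $Q$. Take $V=\Q_2^n$ with $\langle u,v\rangle=u^\T(I-J)v$, and
\[
T=(I-J)^{-1}A=A+\tfrac1{1-n}JA,\qquad w=e,\qquad L_Q=Q\Z_2^n.
\]
The columns of $Q$ have Gram matrix $I-J$, which has zero diagonal, and $\langle u,Tv\rangle=u^\T Av$. So $L_Q$ is admissible. Since $T-A$ maps $\Z_2^n$ into $\Z_2e$, the vector $T^ie-A^ie$ is a $\Z_2$-combination of $e,\ldots,A^{i-1}e$. Thus $Ow=W\Z_2^n$.

Let $p=2$ and let $n$ be odd. Take $V=e^\perp$ with the standard form. The projection $\Pi=I-J/n$ onto $V$ preserves $Q\Z_2^n$, so there is an orthogonal decomposition $Q\Z_2^n=\Z_2e\oplus L_Q$ with $L_Q\subset V$. Put $T=\Pi A|_V$ and $w=\Pi Ae$. Then $L_Q$ is admissible by \eqref{parity}. From $\Pi A^{i+1}e\in T\Pi A^ie+\Z_2w$ we get $W\Z_2^n=\Z_2e\oplus Ow$.

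In each case (i)--(iv) follow from these descriptions.
\end{proof}

We keep this choice for the rest of the section. By (i), $\nu_p$ is at most the number of admissible lattices.

\subsection{A finite ring and its square-zero ideals}
We first deal with the prime $2$. Wang \cite{wang2017} and Qiu et al.\ \cite{qiu} modify $W$ by halving a vector of the form $f(A)e$. The next lemma lets us halve an operator instead, in such a way that the result generates a ring.

\begin{lemma}\label{pf}
Let $p=2$ and $r=2k$, and let $F$ be the characteristic polynomial of $T$. There is a monic $\beta\in\Z_2[x]$ of degree $k$ such that $F\equiv\beta^2\pmod4$ and $\beta(T)L\subseteq2L$ for every admissible $L$.
\end{lemma}
\begin{proof}
Work in a basis of an admissible lattice $L$, with Gram matrix $\Gamma$. Then $\det\Gamma$ is a unit, and $B=\Gamma(xI-T)$ is a symmetric matrix over $\Z_2[x]$ with even diagonal. Let $C$ be the skew-symmetric matrix that agrees with $B$ above the diagonal. We have the classical congruence
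\begin{equation}\label{mod4}
\det B\equiv(-1)^k\det C=(-1)^k\Pf(C)^2\pmod4.
\end{equation}
To see it, expand both determinants and group the permutations that differ only in the orientations of their cycles. The sum over a group is a product with one factor for each cycle, and this factor is even if the cycle does not have length $2$. Groups with two or more such cycles vanish modulo $4$. If there is exactly one, its length is even, and the group contributes $\pm2$ times the same product of entries to both determinants. If there is none, the two contributions differ by the factor $(-1)^k$.

Let $c$ be the coefficient of $x^k$ in $\Pf(C)$. Since $\det B=F\det\Gamma$, congruence \eqref{mod4} gives $\det\Gamma\equiv(-1)^kc^2\pmod4$. So $c$ is a unit, and $\beta=\Pf(C)/c$ satisfies $F\equiv\beta^2\pmod4$.

The row expansion of the Pfaffian gives a matrix $C'$ over $\Z_2[x]$ with $CC'=\Pf(C)I$. As $C\equiv B\pmod2$, we get $(xI-T)C'\Gamma\equiv\beta I\pmod2$. Thus $\beta$ annihilates the module $\F_2[x]^r/(xI-T)\F_2[x]^r$, which is $L/2L$ with $x$ acting as $T$. Finally, $\beta$ is determined modulo $2$ by $F$, so the same $\beta$ serves for all $L$.
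\end{proof}

If $p$ is odd, put $\Ot=O$. If $p=2$, put
\[
\Ot=O+O\omega,\qquad\omega=\tfrac12\beta(T).
\]
This is a ring because $\omega^2=\frac14(\beta^2-F)(T)\in O$. In both cases let $M=\Ot w$.

\begin{lemma}\label{M}
\textup{(i)} Every admissible lattice $L$ is an $\Ot$-module, and $M\subseteq L\subseteq M^*$ with $[M^*:L]=[L:M]=p^m$.

\noindent\textup{(ii)} $M^*=\Ot z$ for some $z\in V$.

\noindent\textup{(iii)} $\delta\in\Z_p$, and if $p\nmid\delta$ then $M^*/L_I$ is a cyclic group.
\end{lemma}
\begin{proof}
(i) By Lemma \ref{pf}, $L$ is an $\Ot$-module. So it contains $M$, and by duality $L\subseteq M^*$ and $[M^*:L]=[L:M]$. This index is $[M^*:M]^{1/2}$, so we may compute it for $L=L_I$. For odd $p$ it is $p^m$ by Lemma \ref{model}(iii). For $p=2$, the elements $T^i$ and $T^i\beta(T)$ with $0\le i<k$ form a $\Z_2$-basis of $O$, and the elements $T^i$ and $T^i\omega$ form one of $\Ot$. Hence $[M:Ow]=2^k=2^{\lfloor n/2\rfloor}$, and again $[L_I:M]=2^m$.

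(ii) Define $z$ by $\langle z,T^iw\rangle=0$ for $0\le i<r-1$ and $\langle z,T^{r-1}w\rangle=2$. The matrix $(\frac12\langle T^iz,T^jw\rangle)_{0\le i,j<r}$ has entries in $\Z_p$, with ones on the antidiagonal and zeros above it. Hence $(Ow)^*=\frac12Oz$, which settles the case of odd $p$. For $p=2$, the inclusion $2\Ot\subseteq O$ gives $\langle\Ot z,M\rangle=\langle\frac12z,2\Ot w\rangle\subseteq\Z_2$, so $\Ot z\subseteq M^*$. Both lattices have index $2^k$ in $\frac12Oz$, so they are equal.

(iii) The exponent of $L_I/Ow$ is the $p$-part of $d_n$, and $2M\subseteq Ow$. So the exponent of $L_I/M$ is at least the $p$-part of $d_n/2$, while its order is the $p$-part of $\theta$. Both assertions follow, since $M^*/L_I\cong L_I/M$.
\end{proof}

Consider the finite commutative ring
\[
R=\Ot/\{f\in\Ot: fz\in M\}.
\]
By Lemma \ref{M}, the map $f\mapsto fz$ identifies $R$ with $M^*/M$, and $|R|=p^{2m}$. The ideals of $R$ correspond to the $\Ot$-stable lattices $X$ with $M\subseteq X\subseteq M^*$. We write $\fa(X)$ for the ideal corresponding to $X$.

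\begin{proposition}\label{ring}
We have $\Ann\fa(X)=\fa(X^*)$, and hence $|\Ann\fa|=|R/\fa|$ for every ideal $\fa$ of $R$. If $K$ and $L$ are admissible, then $(L+K)/K$ corresponds to an ideal of square zero in the ring $S_K=R/\fa(K)\cong M^*/K$, which has order $p^m$.
\end{proposition}
\begin{proof}
Every $f\in\Ot$ is self-adjoint, and $X^*$ is an $\Ot$-module. Therefore
\[
fz\in X^*\iff fM^*\subseteq X^*\iff\langle M^*,fX\rangle\subseteq\Z_p\iff fX\subseteq M,
\]
and the last condition says that $f\fa(X)=0$. The formula for the order follows from $[X^*:M]=[M^*:X]$. Since $L^*=L$, we have $\fa(L)^2=0$, and so the image of $\fa(L)$ in $S_K$ has square zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Let $p^t$ be the $p$-part of $\ell(Q)$ and let $S=S_{L_I}$. By Lemma \ref{model}(ii) and Proposition \ref{ring}, there is $y\in S$ of additive order $p^t$ with $y^2=0$. Let $E$ be the additive subgroup generated by $1$ and $y$. Multiplication by $y$ maps $E$ onto $\Z y$, and its kernel contains $\Z y$. Hence $p^{2t}$ divides $|E|$, and in particular $2t\le m$.

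The group $S\cong L_I/M$ is a quotient of $\Z_p^n/W\Z_p^n$, so it is also isomorphic to a subgroup of it. A subgroup of $\Z_p^n/W\Z_p^n$ with two generators has order dividing $d_{n-1}d_n$. Thus $p^{2t}\mid d_{n-1}d_n$. As $p$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Counting admissible lattices}
The following lemma is a lattice form of the uniqueness arguments in \cite{wwy,raza}.

\begin{lemma}\label{unique}
Let $K,L,L'$ be admissible with $L+K=L'+K$. If $(L+K)/K$ is a cyclic $O$-module, in particular if it is a cyclic group, then $L=L'$.
\end{lemma}
\begin{proof}
Taking duals gives $L\cap K=L'\cap K$; call this lattice $\Lambda$. Choose $u\in L$ and $u'\in L'$ representing the same generator of $(L+K)/K$. Then $L=\Lambda+Ou$, $L'=\Lambda+Ou'$ and $h=u-u'\in K$. For $f\in O$, \eqref{even} gives
\[
2\langle u,fu'\rangle=\langle u,fu\rangle+\langle u',fu'\rangle-\langle h,fh\rangle\in2\Z_p.
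\]
Hence $\langle L,L'\rangle\subseteq\Z_p$. Both lattices are self-dual, so they coincide.
\end{proof}

\begin{proposition}\label{good}
If $p$ is not exceptional, then $\nu_p\le\lfloor m/2\rfloor+1$.
\end{proposition}
\begin{proof}
If $p\nmid\delta$ or $m\le1$, then $S_{L_I}$ has a cyclic additive group and so is the ring $\Z/p^m\Z$. This ring has $\lfloor m/2\rfloor+1$ ideals of square zero. By Lemma \ref{unique}, each of them comes from at most one admissible lattice.

It remains to show that $\nu_p\le2$ for $m\in\{2,3\}$. By Lemma \ref{unique}, it suffices to find an admissible $K$ and a subgroup of $S_K$ of order at most $p$ that contains the image of $\fa(L)$ for every admissible $L$.

Let $K$ be admissible and let $\fn$ be the nilradical of $S_K$. It contains all these images, so we are done if $|\fn|\le p$. Otherwise $m=3$, $|\fn|=p^2$, and $S_K$ is local with residue field $\F_p$. If $\fn^2\ne0$, then $|\fn^2|=p$, and by Nakayama's lemma every element of $\fn\setminus\fn^2$ generates $\fn$. So every ideal of square zero lies in $\fn^2$, and again we are done.

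We may therefore assume that $m=3$ and that, for every admissible $K$, the ring $S_K$ is local with residue field $\F_p$ and its maximal ideal has square zero. As $\fa(K)$ is nilpotent, $R$ is local with residue field $\F_p$. Its maximal ideal $\fm$ satisfies $\fm^2\subseteq\fa(L)$ for every admissible $L$, and hence
\[
\fa(L)=\Ann\fa(L)\subseteq\Ann\fm^2.
\]
The $\Z_p$-algebra $R$ is generated by $T$, or by $T$ and $\omega$. So $\fm$ is generated by $p$ and at most two further elements, and $|\Ann\fm^2|=|R/\fm^2|\le p^4$. Since $|\fa(K)|=p^3$, the subgroup $(\Ann\fm^2)/\fa(K)$ has the required property.
\end{proof}

For exceptional primes we build the lattices one layer at a time, as in the enumeration of ideals of two-dimensional regular rings that goes back to Lustig \cite{lustig}. Let $P$ be the partition function and put $\kappa(a)=P(0)+\cdots+P(a)$. Then $\kappa(a)\le2^a$, and $\kappa(a)=2^{o(a)}$ as $a\to\infty$.

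\begin{proposition}\label{all}
For every $p$ there is a monic polynomial $\chi\in\F_p[x]$ of degree $m$, with factorization $\chi=\prod_\pi\pi^{a_\pi}$ into monic irreducibles, such that $\nu_p\le p^m\prod_\pi\kappa(a_\pi)$. In particular, $\nu_p\le(2p)^m$.
\end{proposition}
\begin{proof}
Put $X_0=M^*=\Ot z$. For $i\ge1$ put $X_i=p^iOz$ if $p$ is odd and $X_i=2^{i-1}Oz$ if $p=2$. With $x$ acting as $T$, each $X_i/X_{i+1}$ is a cyclic $\F_p[x]$-module; for $p=2$ and $i=0$ a generator is $\omega z$. Also $X_{i+1}=pX_i$ for $i\ge1$.

For an admissible $L$, let $L^{(i)}=L\cap X_i$ and define monic polynomials $g_i$ by
\[
X_i/(L^{(i)}+X_{i+1})\cong\F_p[x]/(g_i).
\]
We first count the possible sequences $(g_i)$. The modules above are the factors of a filtration of $M^*/L$. So $\chi=\prod_ig_i$ has degree $m$, and it records the composition factors of the $O$-module $M^*/L$. The dual module $L/M$ has the same composition factors. Hence $\chi^2$ is determined by $M^*/M$, and $\chi$ does not depend on $L$. Multiplication by $p$ shows that $g_{i+1}\mid g_i$ for $i\ge1$. So the exponents of $\pi$ in $g_1,g_2,\ldots$ form a partition of a number not exceeding $a_\pi$, and there are at most $\prod_\pi\kappa(a_\pi)$ sequences.

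Now fix the sequence. For large $i$ we have $X_i\subseteq M$ and $L^{(i)}=X_i$. Suppose that $L^{(i+1)}$ is known. The image of $L^{(i)}$ in $X_i/X_{i+1}$ is the cyclic module $g_i\cdot(X_i/X_{i+1})$; fix $u\in X_i$ representing a generator. Then
\[
L^{(i)}=L^{(i+1)}+O(u+h)
\]
for some $h\in X_{i+1}$, which matters only modulo $L^{(i+1)}$. Moreover, $p(u+h)\in L\cap X_{i+1}=L^{(i+1)}$. So any two possible $h$ differ by an element of $X_{i+1}/L^{(i+1)}$ that is killed by $p$. The number of such elements is
\[
|X_{i+1}/(L^{(i+1)}+pX_{i+1})|=p^{\deg g_{i+1}}.
\]
Descending to $i=0$, we find at most $\prod_{i\ge1}p^{\deg g_i}\le p^m$ possibilities for $L=L^{(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first bound follows from \eqref{local} and Propositions \ref{good} and \ref{all}. For the second, apply Proposition \ref{all} to every prime. The two estimates for $\kappa$ give $\kappa(a_\pi)\le p^{\varepsilon a_\pi\deg\pi}$ unless both $p^{\deg\pi}$ and $a_\pi$ are below bounds depending only on $\varepsilon$. The number of such pairs $(p,\pi)$ is bounded in terms of $\varepsilon$, and so is the factor contributed by each. Hence $N(G)\le C_\varepsilon\prod_pp^{(1+\varepsilon)m_p}$.
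\end{proof}

\section{Graphs with many generalized cospectral mates}
For a graph $Y$, let $\phi_Y$ be its characteristic polynomial, and put $\rho_Y=e^\T(xI-A(Y))^{-1}e$ and $\psi_Y=\phi_Y\rho_Y\in\Z[x]$. We shall use the known identity
\begin{equation}\label{res}
(\det W(Y))^2=\prod_{\phi_Y(\lambda)=0}|\psi_Y(\lambda)|=|\Res(\phi_Y,\psi_Y)|,
\end{equation}
where roots are counted with multiplicity. Indeed, if $\xi_i$ are orthonormal eigenvectors with eigenvalues $\lambda_i$, then $\psi_Y(\lambda_i)=(e^\T\xi_i)^2\prod_{j\ne i}(\lambda_i-\lambda_j)$, while $\det W(Y)=\pm\prod_ie^\T\xi_i\prod_{i<j}(\lambda_i-\lambda_j)$.

\subsection{Two examples}
The first example is covered by Corollary \ref{cor} but not by Theorem \ref{wlw}. The second proves Theorem \ref{sharp}(i).

\begin{example}\label{ex8}
Let $H$ be the graph on $\{1,\ldots,8\}$ with edges
\[
12,\ 15,\ 16,\ 17,\ 25,\ 34,\ 36,\ 47,\ 56,\ 58.
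\]
The Smith normal form of $W(H)$ is $\diag[1,1,1,2,2,2,2,4]$, so $|\det W(H)|=2^6$ and $\theta(H)=4$. The set $\{1,2,3,4\}$ induces a perfect matching, and every other vertex has $0$ or $2$ neighbours in it. Godsil--McKay switching \cite{godsil} therefore gives
\[
Q_0=\diag[\tfrac12J_4-I_4,\ I_4]\in\mathcal Q(H).
\]
Thus $\ell(Q_0)^2=\theta(H)$, and by Corollary \ref{cor} the graph $H$ has exactly one mate.
\end{example}

\begin{example}\label{ex16}
Let $G$ be the disjoint union of $H$ and $\bar H$. Then $\phi_G=\phi_H\phi_{\bar H}$ and $\psi_G=\psi_H\phi_{\bar H}+\phi_H\psi_{\bar H}$. Column operations show that $\det W(\bar H)=\pm\det W(H)$, so \eqref{res} gives
\[
|\det W(G)|=2^{12}b,\qquad b=|\Res(\phi_H,\phi_{\bar H})|.
\]
One computes
\begin{align*}
\phi_H&=x^8-10x^6-4x^5+24x^4+8x^3-16x^2+1,\\
\phi_{\bar H}&=x^8-18x^6-26x^5+26x^4+42x^3-16x^2-16x+4,
\end{align*}
and $b=147243247$. This number is less than $529^3$, has no prime factor below $529$, and is not a square. So it is square-free, $\theta(G)=2^4b$ and $s(\theta(G))=3$.

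As $Q_0$ commutes with $J$, it also lies in $\mathcal Q(\bar H)$. The four matrices $\diag[Q_1,Q_2]$ with $Q_1,Q_2\in\{I,Q_0\}$ belong to $\mathcal Q(G)$, and no two of them differ by a column permutation. Hence $N(G)\ge4$.
\end{example}

\subsection{Coronas}
The \emph{corona} $Y\circ Z$ is obtained from $Y$ by joining each vertex to all vertices of its own copy of $Z$. It is a rooted product, and walk determinants of general rooted products are computed in \cite{wsm}. We give a direct proof in the case that we need.

\begin{lemma}\label{corona}
Let $Y$ have $k$ vertices, let $Z$ have $h\ge1$ vertices with $\det W(Z)\ne0$, and put $q(x)=(\phi_Z+\psi_Z)(x-1)$. Then
\[
|\det W(Y\circ Z)|=|\det W(Z)|^{k^2}\,|\det W(Y)|^{h+1}\,|\det q(A(Y))|.
\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_Z$. Eliminating the copies of $Z$ by a Schur complement, as in \cite{mcleman}, gives
\[
\phi_{Y\circ Z}=\phi_Z^k\,\phi_Y(x-\rho),\qquad\rho_{Y\circ Z}=k\rho+(1+\rho)^2\rho_Y(x-\rho).
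\]
So $\phi_{Y\circ Z}$ is the product, over the eigenvalues $\lambda$ of $Y$, of the monic polynomials $f_\lambda=(x-\lambda)\phi_Z-\psi_Z$ of degree $h+1$. Let $\alpha$ be a root of $f_\lambda$. By \eqref{res}, $\phi_Z$ and $\psi_Z$ are coprime, so $\phi_Z(\alpha)\ne0$ and $\rho(\alpha)=\alpha-\lambda$. It follows that
\[
\psi_{Y\circ Z}(\alpha)=\phi_Z(\alpha)^k(1+\alpha-\lambda)^2\psi_Y(\lambda).
\]
As $\alpha$ runs through the roots of $f_\lambda$, we have
\[
\prod_\alpha|\phi_Z(\alpha)|=|\Res(\phi_Z,\psi_Z)|,\qquad\prod_\alpha|1+\alpha-\lambda|=|f_\lambda(\lambda-1)|=|q(\lambda)|.
\]
Now multiply over all $\lambda$ and apply \eqref{res} to $Y\circ Z$, $Z$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $Y_0$ be obtained from $K_4$ minus an edge by attaching one pendant vertex at a vertex of degree $3$ and one at a vertex of degree $2$. Then
\[
\phi_{Y_0}=x^6-7x^4-4x^3+6x^2+2x-1\equiv(x^3+x^2+1)^2\pmod2.
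\]
A proper factorization over $\Z$ would have the form $(x^3+ax^2+bx+1)(x^3-ax^2+b'x-1)$ with $a$ odd. The coefficients of $x$ and $x^3$ give $b'-b=2$ and $a(b'-b)=-4$, which is impossible. So $\phi_{Y_0}$ is irreducible. Then $A(Y_0)$ has no nonzero proper rational invariant subspace, and $Y_0$ is controllable.

Put $Y_{j+1}=Y_j\circ K_1$. The graph $Y_j$ has $k=6\cdot2^j$ vertices and $k+1$ edges. The eigenvalues of $Y_{j+1}$ are the numbers $\alpha$ such that $\alpha-1/\alpha$ is an eigenvalue of $Y_j$. Hence all eigenvalues of all $Y_j$ are algebraic units. Lemma \ref{corona} with $Z=K_1$ and $q(x)=x$ now gives $|\det W(Y_j)|=|\det W(Y_0)|^{2^j}$.

We claim that the spectra of the $Y_j$ are pairwise disjoint. Otherwise, applying $\alpha\mapsto\alpha-1/\alpha$ repeatedly, we find a common eigenvalue $\lambda$ of $Y_0$ and some $Y_j$ with $j\ge1$. Then $(\lambda-1)(\lambda+1)/\lambda$ is an eigenvalue of $Y_{j-1}$, so $\lambda-1$ is a unit. But its norm is $\phi_{Y_0}(1)=-3$. This proves the claim.

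Let $G_j=Y_j\circ H$ with $H$ as in Example \ref{ex8}, and let $q$ be the polynomial of Lemma \ref{corona} for $Z=H$. By the claim, $\det q(A(Y_j))\ne0$ for large $j$, and then $G_j$ is controllable. We have $|q(\lambda)|=O(\exp(\lambda^2))$ for real $\lambda$, and the squares of the eigenvalues of $Y_j$ sum to $2k+2$. So Lemma \ref{corona} gives
\[
|\det W(G_j)|=2^{6k^2}u_j,\qquad1\le u_j\le C^k,
\]
for an integer $u_j$ and a constant $C$. The divisor bound $\tau(u)=u^{o(1)}$ yields
\[
\tau(\det W(G_j))\le(6k^2+1)\tau(u_j)=2^{o(k)}.
\]

On the other hand, consider the block diagonal matrices that act as the identity on $Y_j$ and as $I$ or $Q_0$ on each copy of $H$. These $2^k$ matrices belong to $\mathcal Q(G_j)$, and no two of them differ by a column permutation. Hence $N(G_j)\ge2^k$, which exceeds $\tau(\det W(G_j))^c$ for large $j$.
\end{proof}

\section{The conjecture on primitive matrices}
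Let $p$ be an odd prime. In the terminology of \cite{wwy}, a regular rational orthogonal matrix $Q$ is \emph{primitive} if $\ell(Q)=p$ and $\rank_p(pQ)=1$. An integral vector $v$ \emph{generates} $Q$ if all columns of $pQ$ are multiples of $v$ modulo $p$. It is shown there that a graph as in Theorem \ref{wwy} has a mate if and only if the nonzero entries of a nontrivial solution of $W^\T v\equiv0\pmod p$ form a vector that generates a primitive matrix. The following statement is Conjecture 1 of \cite{wwy}.

\begin{theorem}\label{conj}
Let $v\in\Z^n$ have no entry divisible by $p$, and let $v^\T e\equiv v^\T v\equiv0\pmod p$.

\noindent\textup{(i)} If $n\le8$, then $v$ generates a primitive matrix.

\noindent\textup{(ii)} If $n\ge2p+1$, then $v$ generates no primitive matrix.
\end{theorem}
\begin{proof}
Let $\Lambda=\{y\in\Z^n: v^\T y\equiv0\pmod p\}$, a subgroup of index $p$ in $\Z^n$.

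(i) We use Kneser's neighbour construction \cite{kneser}. After adding a multiple of $p$ to one entry of $v$, we may assume that $p^2\mid v^\T v$. Then $L=\Lambda+\Z\,v/p$ is an integral $\Z$-lattice containing $\Lambda$ with index $p$, so it is unimodular. It contains $(p,0,\ldots,0)^\T$, whose squared length is odd. An odd positive definite unimodular lattice of rank at most $8$ has an orthonormal basis \cite{kneser}; let $f_1,\ldots,f_n$ be one for $L$.

As $e\in\Lambda$, each $e^\T f_j$ is an integer. As $pf_j\in\Z^n$, we have $e^\T(pf_j)\equiv(pf_j)^\T(pf_j)=p^2\pmod2$. So the numbers $e^\T f_j$ are odd, and their squares sum to $n$. After changing signs, they are all equal to $1$, and $Q=[f_1,\ldots,f_n]$ is regular. The columns of $pQ$ lie in $p\Z^n+\Z v$, and $Q$ is not integral because $v/p\in L$. Thus $Q$ is primitive and is generated by $v$.

(ii) Suppose that $v$ generates a primitive matrix $Q$. No column of $Q$ is integral. Indeed, an integral column would be a standard unit vector. Every other column of $pQ$ would then have a zero entry and hence vanish modulo $p$, so $Q$ would be integral.

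For $y\in\Lambda$, the vector $Q^\T y$ is integral. If also $y\in\{\pm1\}^n$, then $pQ^\T y\equiv pQ^\T e=pe\pmod2$, so the entries of $Q^\T y$ are odd. Their squares sum to $n$. Hence
\begin{equation}\label{pm}
|f^\T y|=1\quad\text{for every column $f$ of $Q$ and every }y\in\Lambda\cap\{\pm1\}^n.
\end{equation}

Since $n>p$, two entries of $v$ are congruent modulo $p$, say the first two. Then $a=(1,-1,0,\ldots,0)^\T\in\Lambda$. Choose a column $f$ with $f^\T a\ne0$, so that $|f^\T a|\ge1$. The vector $u=pf$ is a nonzero multiple of $v$ modulo $p$.

Among the indices $3,\ldots,n$, let $B$ consist of $p-1$ with the smallest values of $|u_i|$. By the Cauchy--Davenport theorem, the subset sums of $p-1$ nonzero residues cover $\F_p$. So there is $B'\subseteq B$ such that
\[
t=\sum_{i=3}^n|u_i|-2\sum_{i\in B'}|u_i|\equiv0\pmod p.
\]
At least $p$ of the indices $3,\ldots,n$ lie outside $B$, so $t>0$ by the choice of $B$. Define $b$ by $b_1=b_2=0$, $b_i=-\sgn u_i$ for $i\in B'$, and $b_i=\sgn u_i$ otherwise. Then $u^\T b=t$, so $b\in\Lambda$ and $f^\T b=t/p\ge1$.

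Both $b+a$ and $b-a$ lie in $\Lambda\cap\{\pm1\}^n$. For one of them the inner product with $f$ is $f^\T b+|f^\T a|\ge2$, which contradicts \eqref{pm}.
\end{proof}

\begin{remark}
Neither range can be enlarged. The switching matrices of Wang, Qiu and Hu \cite{wqh} include primitive matrices of order $2p$ without zero entries. For $n=9$ and $p=3$, the vector $e$ satisfies the hypotheses but generates no primitive matrix, by (ii).
\end{remark}

Consequently, let $G$ be as in Theorem \ref{wwy} and let $v$ be a nontrivial solution of $W^\T v\equiv0\pmod p$. If $v$ has more than $2p$ nonzero entries modulo $p$, then $G$ is DGS. If it has at most $8$ and $v^\T v\equiv0\pmod p$, then $G$ has exactly one mate.

\begin{thebibliography}{99}
\bibitem{godsil} C.~D.~Godsil and B.~D.~McKay, \emph{Constructing cospectral graphs}, Aequationes Math. \textbf{25} (1982) 257--268.
\bibitem{johnson} C.~R.~Johnson and M.~Newman, \emph{A note on cospectral graphs}, J. Combin. Theory, Ser. B \textbf{28} (1980) 96--103.
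\bibitem{kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957) 241--250.
\bibitem{lustig} G.~Lustig, \emph{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. \textbf{14} (1955) 309--330.
\bibitem{mcleman} C.~McLeman and E.~McNicholas, \emph{Spectra of coronae}, Linear Algebra Appl. \textbf{435} (2011) 998--1007.
\bibitem{qiu} L.~Qiu, W.~Wang, W.~Wang and H.~Zhang, \emph{Smith normal form and the generalized spectral characterization of graphs}, Discrete Math. \textbf{346} (2023) 113177.
\bibitem{raza} M.~Raza, O.~U.~Ahmad, M.~Shabbir and W.~Abbas, \emph{On the number of generalized cospectral mates of graphs}, arXiv:2601.07373.
\bibitem{wang2017} W.~Wang, \emph{A simple arithmetic criterion for graphs being determined by their generalized spectra}, J. Combin. Theory, Ser. B \textbf{122} (2017) 438--451.
\bibitem{wlw} W.~Wang, J.~Luo and L.~Wang, \emph{On the levels of rational regular orthogonal matrices for generalized cospectral graphs}, arXiv:2602.14213.
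\bibitem{wqh} W.~Wang, L.~Qiu and Y.~Hu, \emph{Cospectral graphs, GM-switching and regular rational orthogonal matrices of level $p$}, Linear Algebra Appl. \textbf{563} (2019) 154--177.
\bibitem{wsm} W.~Wang, J.~Shen and L.~Mao, \emph{A general formula for walk determinants of rooted products with applications to DGS-graph constructions}, arXiv:2601.01542.
\bibitem{wwy} W.~Wang, W.~Wang and T.~Yu, \emph{Graphs with at most one generalized cospectral mate}, arXiv:2108.01888.
\bibitem{wangxu} W.~Wang and C.-X.~Xu, \emph{A sufficient condition for a family of graphs being determined by their generalized spectra}, European J. Combin. \textbf{27} (2006) 826--840.
\bibitem{xiang} Z.~Xiang, \emph{Almost all graphs are determined by their generalized spectrum}, arXiv:2610.11047.
\end{thebibliography}
\end{document}
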